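\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Affine processes on arbitrary state spaces]{Affine processes on arbitrary state spaces and explicit solutions to quadratic BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Explicit solutions of quadratic BSDEs and of utility maximization problems rely on the characterization of affine processes, which is available only for particular state spaces. We prove such a characterization for every closed set $D\subseteq\R^d$, without convexity and without moment conditions. An operator with affine coefficients has a well-posed martingale problem on $D$ if and only if it satisfies the positive maximum principle. The solution is an affine process if and only if almost every jump can be repeated indefinitely within $D$, which is automatic for connected $D$. Every affine process arises in this way and is a Feller process. Its Fourier--Laplace transform never vanishes, and the complex Riccati equations are solvable whenever the corresponding real exponential moment is finite. This covers the open case of positive semidefinite matrices with singular diffusion parameter. On convex state spaces without lines and half-line factors, the jumps are shown to have finite variation. As applications we obtain explicit solutions of quadratic BSDEs, and indifference prices, for non-affine claims.
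\end{abstract}

\maketitle

\section{Introduction}

Affine processes go back to the branching processes with immigration of Kawazu and Watanabe \cite{kw71}. They owe their place in mathematical finance to the formula
\begin{align}
\label{eqn:transform}
\E_x\big[e^{u\cdot X_t}\big]=\exp\big(\phi(t,u)+\psi(t,u)\cdot x\big),
\end{align}
in which $\phi$ and $\psi$ solve generalized Riccati ordinary differential equations (ODEs). They have been characterized on $\R_+^m\times\R^n$ by Duffie et al.~\cite{dfs03}, on the cone $S_d^+$ of positive semidefinite matrices by Cuchiero et al.~\cite{cfmt11}, and on symmetric cones in \cite{ckmt16}. The affine structure also makes nonlinear problems tractable. Kallsen and Muhle-Karbe \cite{km10} use it for utility maximization. Richter \cite{r14} reduces a class of quadratic backward stochastic differential equations (BSDEs) on $S_d^+$ to Riccati ODEs, and points out that the method should work on general state spaces.

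For general state spaces, however, the underlying theory is incomplete. Such spaces do occur: examples are paraboloids, matrices of low rank and lattices. Keller-Ressel et al.~\cite{kst13} and Cuchiero and Teichmann \cite{ct13} show that every affine process is regular and, up to its lifetime, a c\`adl\`ag semimartingale with affine characteristics. To our knowledge the following questions have remained open.

First, is every affine process a Feller process? The known proofs depend on the shape of the state space, see \cite{ct13}.

Second, which affine characteristics belong to an affine process, and do they determine its law? Kr\"uhner and Larsson \cite{kl18} study compact state spaces and observe that \eqref{eqn:transform} can break down there.

Third, do the Riccati ODEs have global solutions for complex $u$, as Fourier methods require? Spreij and Veerman \cite{sv10} prove this for convex state spaces under exponential moment conditions on the jumps. Keller-Ressel and Mayerhofer \cite{krm15} dispense with such conditions for real $u$. For complex $u$ they need the state space $\R^m_+\times\R^n$, or $S_d^+$ with a diffusion parameter that is zero or invertible. The remaining case on $S_d^+$ is left open there and in \cite{m12}, even for the characteristic function.

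\medskip

We answer all three questions for an arbitrary closed set $D\subseteq\R^d$. Theorem \ref{thm:feller} shows that the positive maximum principle is necessary and sufficient for existence, and that it implies uniqueness and the Feller property. Theorem \ref{thm:char} identifies the affine processes among these processes by a single condition on the jumps. Theorem \ref{thm:riccati} proves \eqref{eqn:transform} for every complex $u$ for which the left hand side converges absolutely. Finally, Mayerhofer \cite{m12} proved that affine processes on $S_d^+$, $d\ge2$, have jumps of finite variation, and \cite{ckmt16} treats symmetric cones. Theorem \ref{thm:fv} shows that this holds on every convex set without lines and half-line factors. We do not give an explicit list of the possible diffusion matrices. For the diffusion part, our criterion is the maximum principle itself.

Two observations carry the proofs. The first is that uniqueness requires only \emph{local} solutions of the Riccati ODE. The frequency conjugate to the lines in the convex hull of $D$ evolves linearly, as in \cite{dfs03}, and all other frequencies can be reached by analytic continuation. The second is that the zeros of the transform, as a function of an auxiliary complex parameter, cannot move in time. Since there are no zeros at time $0$, there are never any. The use of analytic continuation to exclude zeros is due to \cite{sv10}, where the argument relies on convexity. The approximation by processes with bounded jumps follows \cite{krm15}.

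\medskip

We apply the results to quadratic BSDEs of exponential type and to exponential utility maximization. In \cite{r14} the terminal condition is affine, which covers variance swaps. Complex exponents allow us to treat non-affine claims, such as puts on realized variance, on any state space.

\medskip

Section \ref{sec:char} contains the notation, the characterization theorem and the proof of the Feller property. Section \ref{sec:riccati} solves the Riccati ODEs and completes the proof of the characterization. The applications are in Section \ref{sec:appl}.

\section{Notation and characterization of affine processes}
\label{sec:char}

Throughout, $D\subseteq\R^d$ is closed and contains affinely independent points $x^0,\dots,x^d$. We write $\lambda_0,\dots,\lambda_d$ for the corresponding barycentric coordinates and $\hat D$ for the closed convex hull of $D$. The product $u\cdot x=\sum_j u_jx_j$ is bilinear on $\C^d$, and
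\[
\U=\Big\{u\in\C^d:\ \sup_{x\in D}\re u\cdot x<\infty\Big\}.
\]
A complex affine function $\ell$ has gradient $\nabla\ell$ and norm $\|\ell\|=\max_i|\ell(x^i)|$. We put $\chi(\xi)=\xi 1_{\{|\xi|\le1\}}$ and $C_c^\infty=C_c^\infty(\R^d)$. All functions vanish at the point at infinity $\Delta$, which serves as cemetery. The constant $C$ may change from line to line.

\begin{defn}[\cite{ct13,kst13}]
\label{defn:affine}
A time-homogeneous Markov process on $D\cup\{\Delta\}$, with sub-Markov kernels $p_t$ on $D$, is called affine if
\begin{itemize}
\item[(i)] $t\mapsto p_t(x,\cdot)$ is weakly continuous for every $x\in D$,
\item[(ii)] there are $\Phi(t,u)\in\C$ and $\psi(t,u)\in\C^d$ such that
\[
\int_D e^{u\cdot y}p_t(x,dy)=\Phi(t,u)e^{\psi(t,u)\cdot x},\qquad t\ge0,\ u\in\U,\ x\in D.
\]
\end{itemize}
\end{defn}

The definition allows $\Phi$ to vanish.

\begin{defn}
\label{defn:par}
A parameter set $(a,b,c,K)$ assigns to each $x\in D$ a matrix $a(x)\in S_d^+$, a vector $b(x)\in\R^d$, a number $c(x)\ge0$ and a L\'evy measure $K(x,d\xi)$ carried by $D-x$, all depending affinely on $x$. Its operator is
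\begin{align*}
\A f(x)&=\tfrac12\operatorname{Tr}\big(a(x)\nabla^2f(x)\big)+b(x)\cdot\nabla f(x)-c(x)f(x)\\
&\quad+\int\big(f(x+\xi)-f(x)-\chi(\xi)\cdot\nabla f(x)\big)K(x,d\xi).
\end{align*}
The parameter set is admissible if it satisfies the positive maximum principle on $D$: whenever $f\in C_c^\infty$, $x\in D$ and $f(x)=\sup_Df\ge0$, we have $\A f(x)\le0$.
\end{defn}

A solution of the martingale problem is a c\`adl\`ag process $X$ in $D\cup\{\Delta\}$ such that $f(X_t)-\int_0^t\A f(X_s)ds$ is a martingale for every $f\in C_c^\infty$. Let $\bar K=\sum_iK(x^i,\cdot)$. If $\int_{|\xi|>1}e^{\re u\cdot\xi}\bar K(d\xi)<\infty$, we set
\begin{align*}
\Lambda(u,x)&=\tfrac12u\cdot a(x)u+u\cdot b(x)-c(x)+\int\big(e^{u\cdot\xi}-1-u\cdot\chi(\xi)\big)K(x,d\xi)\\
&=:F(u)+R(u)\cdot x.
\end{align*}
The generalized Riccati ODEs are
\begin{align}
\label{eqn:riccati}
\partial_t\phi=F(\psi),\quad\phi(0)=0,\qquad\qquad\partial_t\psi=R(\psi),\quad\psi(0)=u.
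\end{align}
The following result is used only for the converse part of Theorem \ref{thm:char}.

\begin{thm}[\cite{ct13}]
\label{thm:ct}
Every affine process has a c\`adl\`ag version. Up to its lifetime it is a semimartingale whose differential characteristics and killing rate are given by a parameter set. In particular it solves the corresponding martingale problem.
\end{thm}

Our first result concerns all parameter sets.

\begin{thm}
\label{thm:feller}
For a parameter set on $D$ the following are equivalent.
\begin{itemize}
\item[(i)] It is admissible.
\item[(ii)] The martingale problem has a solution for every starting point in $D$.
\item[(iii)] The operator $\A$ is well defined on $C_c^\infty|_D$, and its closure generates a Feller semigroup $(P_t)$ on $C_0(D)$.
\end{itemize}
In this case the solution of the martingale problem is unique in law.
\end{thm}

To single out the affine processes we need one assumption.
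\begin{itemize}
\item[\bf(A)] For $\bar K$-a.e.\ $\xi$ there is $x\in D$ such that $x+m\xi\in D$ for all $m\in\N$.
\end{itemize}
By Lemma \ref{lem:jumps} below, (A) is automatic if $D$ is connected or has an interior point.

\begin{thm}
\label{thm:char}
The martingale problem defines a bijection between the admissible parameter sets on $D$ which satisfy {\rm(A)} and the affine processes on $D$. Every affine process is a Feller process with core $C_c^\infty|_D$. For every $u\in\U$ the ODEs \eqref{eqn:riccati} have a global solution for which \eqref{eqn:transform} holds. In particular $\Phi$ never vanishes.
\end{thm}

Theorem \ref{thm:feller} is proved in this section and Theorem \ref{thm:char} at the end of Section \ref{sec:riccati}.

\subsection{The jump measure}

Choose densities $k_i=dK(x^i,\cdot)/d\bar K\ge0$ with $\sum_ik_i=1$, and put $k(x,\xi)=\sum_i\lambda_i(x)k_i(\xi)$. Then $K(x,d\xi)=k(x,\xi)\bar K(d\xi)$. For $\bar K$-a.e.\ $\xi$ and all $x\in D$ we have
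\begin{align}
\label{eqn:good}
k(x,\xi)\ge0,\qquad\text{and}\qquad k(x,\xi)>0\ \Longrightarrow\ x+\xi\in D.
\end{align}
Indeed, this holds simultaneously for $x$ in a countable dense subset of $D$, and it extends to $D$ because $k(\cdot,\xi)$ is continuous and $D$ is closed. We discard the exceptional null set. Every remaining $\xi$ satisfies $x^i+\xi\in D$ for some $i$.

\begin{lem}
\label{lem:jumps}
For every parameter set the following hold.
\begin{itemize}
\item[(i)] $\A f\in C_0(D)$ for all $f\in C_c^\infty$.
\item[(ii)] If {\rm(A)} fails, there are an affine function $n$ with $n(D)\subseteq\N_0$ and a point $x^*\in D$ such that $n(x^*)=1$ and $K(x^*,\{\xi:n(x^*+\xi)=0\})>0$.
\end{itemize}
\end{lem}

\begin{proof}
The number $\beta(\xi)=k(x+\xi,\xi)-k(x,\xi)$ does not depend on $x$. Choose $i$ with $k_i(\xi)>0$. By \eqref{eqn:good} we have $k(x^i+\xi,\xi)\ge0$, and so $\beta(\xi)\ge-1$.

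(i) The function $\A f$ is a combination of $d+1$ L\'evy generators applied to $f$, with coefficients $\lambda_i$. Hence it is continuous. Let $f$ be supported in the ball of radius $L$. If $|x+\xi|\le L$, then $k(x,\xi)\le k(x+\xi,\xi)+1\le C$. For $|x|>L+1$ this gives
\[
|\A f(x)|\le C\bar K(\{|\xi|\ge|x|-L\}),
\]
which tends to $0$ as $|x|\to\infty$.

(ii) If $\beta(\xi)\ge0$, then \eqref{eqn:good} and induction give $x^i+m\xi\in D$ for all $m$. So if (A) fails, the set $\{\beta<0\}$ has positive measure. For $\xi$ in this set let $n_\xi=k(\cdot,\xi)/|\beta(\xi)|$. A step by $\xi$ lowers $n_\xi$ by one, and it stays in $D$ whenever $n_\xi>0$ before the step. Since $n_\xi\ge0$ on $D$, we get $n_\xi(D)\subseteq\N_0$. Starting from $x^i$, we see that $n_\xi$ takes the value $1$. There are only countably many affine functions with integer values at $x^0,\dots,x^d$. Hence $n_\xi$ equals one function $n$ on a set $S$ of positive measure. If $n(x^*)=1$, then $n(x^*+\xi)=0$ for $\xi\in S$, and $K(x^*,S)=\int_S|\beta|\,d\bar K>0$.
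\end{proof}

\subsection{Well-posedness and the Feller property}

We use three facts from \cite{ek86} about a densely defined operator on $C_0(D)$ which satisfies the positive maximum principle. Its martingale problem has a solution in $D\cup\{\Delta\}$ for every starting point (Theorem 4.5.4). If $1-\A$ has dense range, its closure generates a Feller semigroup (Theorem 4.2.2). In that case the solution is unique in law (Theorem 4.4.1).

Let $N$ be the largest linear subspace with $\hat D+N=\hat D$, let $M=N^\perp$, and write $x=x_M+x_N$. An affine function which is nonnegative on $D$ is constant along $N$. Hence $a$, $c$ and $k(\cdot,\xi)$ depend only on $x_M$. The closed convex set $\hat D\cap M$ contains no line, so there are $y_0\in M$ and $\delta>0$ with
\begin{align}
\label{eqn:barrier}
y_0\cdot x\le C-3\delta|x_M|,\qquad x\in D.
\end{align}
Let $B$ be the linear part of $b$. For $r>0$ we remove the killing and the jumps larger than $r$ by setting
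\[
\A_rf(x)=\A f(x)+c(x)f(x)-\int_{|\xi|>r}\big(f(x+\xi)-f(x)\big)K(x,d\xi).
\]
This is again the operator of a parameter set.

\begin{lem}
\label{lem:trunc}
If $\A$ is admissible, then so is $\A_r$ for every $r>0$, and $BN\subseteq N$.
\end{lem}

\begin{proof}
Let $f$ attain its maximum over $D$ at $x$. Choose $\theta\in C_c^\infty$ with $0\le\theta\le1$ and $\theta=1$ near the closed ball of radius $r$ around $x$. Then $g=\theta\,(f-f(x))$ has maximum $0$ over $D$, attained at $x$. Therefore
\[
0\ge\A g(x)=\A_rf(x)+\int_{|\xi|>r}g(x+\xi)K(x,d\xi).
\]
Letting the support of $\theta$ shrink to that ball, we obtain $\A_rf(x)\le0$.

Hence the martingale problem for $\A_r$ has solutions $X^r$. They have bounded jumps, no killing and characteristics of linear growth. By the usual localization and Gronwall argument they stay in $D$ and have moments of all orders. The mean $m_t(x)=\E_x[X^1_t]$ solves $\partial_tm=b(m)$. So $m_t$ extends to an affine bijection of $\R^d$ with linear part $e^{tB}$. It maps $D$, and hence $\hat D$, into $\hat D$. Thus it maps lines in $\hat D$ to lines in $\hat D$. This gives $e^{tB}N\subseteq N$ for $t\ge0$, and so $BN\subseteq N$.
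\end{proof}

Let $B_N$ be the restriction of $B$ to $N$, and let $\mathcal V=\{v\in M+\ii M:|v-y_0|<\delta\}$. A measurable, locally bounded family $(\mu_t)$ of finite signed measures on $D$ is said to solve the forward equation if
\[
\mu_t(f)=\mu_0(f)+\int_0^t\mu_s(\A f)ds,\qquad f\in C_c^\infty.
\]

\begin{lem}
\label{lem:local}
Let $\A$ be admissible and $L>0$. There is $\tau>0$ such that, for $v\in\mathcal V$ and $w\in\ii N$ with $|w|\le L$, the ODEs \eqref{eqn:riccati} with $u=v+w$ have a solution on $[0,\tau]$ of the form
\[
\psi(t)=v(t)+w(t),\qquad v(t)\in M+\ii M,\qquad w(t)=e^{tB_N^\top}w.
\]
Every solution of the forward equation satisfies
\begin{align}
\label{eqn:local}
\int e^{u\cdot x}\mu_t(dx)=\int e^{\phi(t)+\psi(t)\cdot x}\mu_0(dx),\qquad t\le\tau.
\end{align}
\end{lem}

\begin{proof}
Let $u=v+w$ with $v\in M+\ii M$, $|v-y_0|<2\delta$ and $w\in\ii N$. By \eqref{eqn:barrier} we have $|e^{u\cdot x}|\le Ce^{-\delta|x_M|}$ on $D$. Since $\xi\in D-x^i$ for some $i$, also $|e^{u\cdot\xi}|\le C$ for $\bar K$-a.e.\ $\xi$. Hence $F$ and $R$ are continuous, holomorphic in $v$, and bounded when $w$ is bounded.

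For $y\in N$, Lemma \ref{lem:trunc} gives $R(u)\cdot y=u\cdot By=w\cdot By$. The $N$-component of the ODE is therefore $\partial_tw=B_N^\top w$. The $M$-component is locally Lipschitz in $v$ with bounded right hand side. So a solution starting in $\mathcal V$ stays in $\{|v-y_0|<3\delta/2\}$ up to a time $\tau$ which depends only on $L$.

Fix $t\le\tau$ and put $g_s(x)=\exp(\phi(t-s)+\psi(t-s)\cdot x)$. Then $(\partial_s+\A)g_s=0$ on $D$. Let $\theta_n(x)=\theta(x/n)$, where $\theta\in C_c^\infty$ equals $1$ near $0$. With $\psi=\psi(t-s)$ we have
\begin{align*}
(\partial_s+\A)(\theta_ng_s)&=g_s\Big[b\cdot\nabla\theta_n+\tfrac12\operatorname{Tr}(a\nabla^2\theta_n)+\psi\cdot a\nabla\theta_n\\
&\qquad+\int\big(e^{\psi\cdot\xi}(\theta_n(\cdot+\xi)-\theta_n)-\chi(\xi)\cdot\nabla\theta_n\big)K(\cdot,d\xi)\Big].
\end{align*}
The term $b\cdot\nabla\theta_n$ is bounded uniformly in $n$, and the integrand is at most $C(1\wedge|\xi|^2)$. As $a$ and $K$ depend only on $x_M$, the bracket is at most $C(1+|x_M|)$. It tends to $0$ pointwise. Because $|g_s|\le Ce^{-\delta|x_M|}$, the whole expression tends to $0$ boundedly. We test the forward equation with $\theta_ng_s$ and let $n\to\infty$. This gives \eqref{eqn:local}.
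\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:feller}]
It is standard that (iii) implies (ii). Assume (ii) and let $f(x)=\sup_Df\ge0$. Then
\[
\E_x\Big[\int_0^t\A f(X_s)ds\Big]=\E_x[f(X_t)]-f(x)\le0.
\]
Dividing by $t$ and using Lemma \ref{lem:jumps}, we obtain (i).

Assume (i). Then $\A f|_D$ depends only on $f|_D$, and solutions of the martingale problem exist. It remains to show that $1-\A$ has dense range. Let $\nu$ be a finite signed measure on $D$ with $\nu(\A f)=\nu(f)$ for all $f\in C_c^\infty$. We have to prove $\nu=0$.

Let $D_M$ be the closure of the projection of $D$ onto $M$. For $w\in\ii N$ let $\nu^w$ be the image of $e^{w\cdot x}\nu(dx)$ under this projection. The span $\mathcal H$ of the functions $y\mapsto e^{v\cdot y}$, $v\in\mathcal V$, is dense in $C_0(D_M)$. Indeed, a finite measure $\rho$ annihilating $\mathcal H$ has a Laplace transform which is holomorphic on the tube $\{|\re v-y_0|<\delta\}$ and vanishes on $\mathcal V$. So the Fourier transform of $e^{y_0\cdot y}\rho(dy)$ vanishes, and $\rho=0$.

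Fix $w$ with $|w|\le L$, a time $t\le\tau$, and a function $H(y)=\sum_j\alpha_je^{v_j\cdot y}$ in $\mathcal H$ with $|H|\le1$ on $D_M$. Let $(\phi_j,v_j(t)+w(t))$ be the solutions from Lemma \ref{lem:local}, and put
\[
\tilde H(y)=\sum_j\alpha_je^{\phi_j(t)+v_j(t)\cdot y}.
\]
We apply \eqref{eqn:local} to the laws of any solution $X$ started at $x\in D$. This gives
\[
\E_x\big[e^{w\cdot X_t}H((X_t)_M)\big]=e^{w(t)\cdot x}\tilde H(x_M).
\]
Hence $|\tilde H|\le1$ on $D_M$. The family $\mu_t=e^t\nu$ also solves the forward equation, so \eqref{eqn:local} yields $e^t\nu^w(H)=\nu^{w(t)}(\tilde H)$. Taking the supremum over $H$, we get
\[
e^t\|\nu^w\|_{TV}\le\|\nu^{w(t)}\|_{TV},\qquad t\le\tau.
\]
For any $T$ the curve $w(\cdot)$ is bounded on $[0,T]$. We may therefore iterate with a fixed step size and obtain $e^T\|\nu^w\|_{TV}\le\|\nu\|_{TV}$. Letting $T\to\infty$ shows that $\nu^w=0$ for all $w\in\ii N$. Thus the Fourier transform of $\nu$ vanishes.
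\end{proof}

\subsection{Convex state spaces}

On convex sets the admissible jump measures can be described explicitly.

\begin{thm}
\label{thm:fv}
Let $D$ be convex. Suppose that it contains no line and is not affinely equivalent to a product $\R_+\times D'$. Then a parameter set is admissible if and only if
\begin{itemize}
\item[(i)] $\bar K$ is carried by the recession cone of $D$ and $\int_{|\xi|\le1}|\xi|\bar K(d\xi)<\infty$,
\item[(ii)] the diffusion parameter set $\big(a,\,b-\int\chi(\xi)K(\cdot,d\xi),\,0,\,0\big)$ is admissible.
\end{itemize}
\end{thm}

\begin{proof}
If (i) and (ii) hold, then $\A$ is the sum of an admissible diffusion operator and of $\int(f(\cdot+\xi)-f)K(\cdot,d\xi)-cf$. Hence it is admissible.

Conversely, let $\A$ be admissible. Since $D$ is connected, (A) holds, so almost all jumps lie in the recession cone $\mathcal R$. Call $(x,\eta)$ a normal pair if $x\in D$ and $\eta\cdot(y-x)\ge0$ for all $y\in D$. Then $\eta\cdot\xi\ge0$ on $\mathcal R$. We apply Lemma \ref{lem:trunc} to a cutoff of $y\mapsto-\eta\cdot(y-x)$ and let $r\downarrow0$. This gives
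\begin{align}
\label{eqn:normal}
\int_{|\xi|\le1}(\eta\cdot\xi)\,k(x,\xi)\bar K(d\xi)\le\eta\cdot b(x)<\infty.
\end{align}

Let $S$ be the compact set of pairs $(\xi,\ell)$, where $\xi\in\mathcal R$ is a unit vector and $\ell$ is an affine function with $\ell\ge0$ on $D$ and $\sum_i\ell(x^i)=1$. We claim that for each $(\xi,\ell)\in S$ some normal pair satisfies $(\eta\cdot\xi)\ell(x)>0$. Otherwise both vector fields $x\mapsto\pm\ell(x)\xi$ lie in the tangent cone of $D$ at every point. By Nagumo's theorem their flows preserve $D$. Put $\beta=\nabla\ell\cdot\xi\ge0$. If $\beta=0$, the orbit of a point with $\ell>0$ is a line in $D$. If $\beta>0$, the flow of $-\ell(x)\xi$ carries $x$ in the limit to $x-\ell(x)\xi/\beta\in D$. Then $D=(D\cap\{\ell=0\})+\R_+\xi$. Both cases are excluded, which proves the claim.

By compactness there are finitely many normal pairs $(x_j,\eta_j)$ and $\eps>0$ such that $\sum_j(\eta_j\cdot\xi)\ell(x_j)\ge\eps$ on $S$. We insert $(\xi/|\xi|,k(\cdot,\xi))$ and use \eqref{eqn:normal} to obtain (i). Now $\A_rf$ converges pointwise, as $r\downarrow0$, to the diffusion operator in (ii). So (ii) follows from Lemma \ref{lem:trunc}.
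\end{proof}

\begin{rmk}
The theorem applies to every proper convex cone without a half-line as direct summand, whether or not it is symmetric. It also applies to solid paraboloids. Neither exception can be dropped, as L\'evy processes on $\R$ and branching processes on $\R_+$ show.
\end{rmk}

\section{Solution of generalized Riccati ODEs}
\label{sec:riccati}

We begin with an example which explains assumption (A), compare \cite{kl18}. Let $D=\N_0$ and let $X$ be the death process with $K(x,\cdot)=x\delta_{-1}$. Then
\[
\E_x\big[e^{uX_t}\big]=\big(1-e^{-t}+e^{-t}e^u\big)^x.
\]
For $u=\ii\pi$ and $t=\log2$ this vanishes at $x=1$ but not at $x=0$, and the solution of $\partial_t\psi=e^{-\psi}-1$ explodes. The same happens whenever (A) is violated.

\begin{prop}
\label{prop:zeros}
If an admissible parameter set does not satisfy {\rm(A)}, then the associated Feller process is not affine.
\end{prop}

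\begin{proof}
Take $n$ and $x^*$ from Lemma \ref{lem:jumps}, and a point $x^\circ\in D$ with $n(x^\circ)=0$. By right continuity of the paths, for small $t$ we have
\[
p:=\PP_{x^*}(n(X_t)=1)>\tfrac12,\qquad \PP_{x^\circ}(n(X_t)=0)>\tfrac12,
\]
where both events include $X_t\in D$. Choose $f\in C_c^\infty$ with $f\ge0$, supported in $\{|n|<1/2\}$, such that $\int f(x^*+\xi)K(x^*,d\xi)>0$. Then $P_tf(x^*)/t\to\A f(x^*)>0$. Hence $\PP_{x^*}(n(X_t)=0)>0$ for small $t>0$.

Consider $\Pi_x(s)=\E_x[s^{n(X_t)}]$ for $|s|\le1$. On the unit circle we have $|\Pi_{x^*}(s)-ps|\le1-p<p$. By Rouch\'e's theorem $\Pi_{x^*}$ has a zero $s$ in the open disc, and $s\neq0$. On the other hand $\Pi_{x^\circ}$ has no zero in the disc. So for $u=(\log s)\nabla n\in\U$ the transform vanishes at $x^*$ but not at $x^\circ$. This contradicts Definition \ref{defn:affine}\,(ii).
\end{proof}

We now state the main result of this section.

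\begin{thm}
\label{thm:riccati}
Let $X$ belong to an admissible parameter set, and let $T>0$ and $u\in\C^d$. Suppose that $u$ is real or that {\rm(A)} holds, and that
\begin{align}
\label{eqn:moment}
\E_{x^i}\big[e^{\re u\cdot X_T}\big]<\infty,\qquad i=0,\dots,d.
\end{align}
Then \eqref{eqn:riccati} has an absolutely continuous solution on $[0,T]$ with
\[
\int_0^T\int_{|\xi|>1}e^{\re\psi(t)\cdot\xi}\bar K(d\xi)dt<\infty,
\]
and \eqref{eqn:transform} holds for all $t\le T$ and $x\in D$.
\end{thm}

We first treat bounded jumps, allowing for a time-dependent potential. The large jumps will then be absorbed into this potential.

\subsection{Solution in the case of bounded jumps}

Fix $r\ge1$. In this subsection $X=X^r$ is the conservative process of $\A_r$. Its exponent $\Lambda_r(u,x)$ is entire in $u$ and vanishes at $u=0$. By \emph{data} we mean a pair $(\ell_0,\kappa)$, consisting of an affine function $\ell_0$ and a continuous path $(\kappa_t)_{t\le T}$ of affine functions. We write $\|\kappa\|_1=\int_0^T\|\kappa_t\|dt$. With the data we associate the ODE for affine functions
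\begin{align}
\label{eqn:ode}
\partial_t\ell_t(x)=\Lambda_r(\nabla\ell_t,x)+\kappa_t(x)
\end{align}
and the random variables
\[
A_t=\ell_0(X_t)+\int_0^t\kappa_{t-s}(X_s)ds.
\]

\begin{lem}
\label{lem:real}
Let the data be real and suppose that \eqref{eqn:ode} has a solution on $[0,T]$.
\begin{itemize}
\item[(i)] We have $\E_x[e^{A_t}]=e^{\ell_t(x)}$ for $t\le T$ and $x\in D$.
\item[(ii)] Let $\sup_t\|\ell_t\|\le C_0$ and $\|\kappa\|_1\le C_0$. There are $\eps_0>0$ and $C$, depending on the data only through $C_0$, such that
\[
\E_x\big[e^{(1+\eps_0)A_t}\big]+\E_x\big[e^{\eps_0|X_t|}\big]\le e^{C(1+|x|)},\qquad t\le T,\ x\in D.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) By It\^o's formula,
\[
L_s=\exp\Big(\ell_{t-s}(X_s)+\int_0^s\kappa_{t-\theta}(X_\theta)d\theta\Big),\qquad s\le t,
\]
is a local martingale. Let $V(x)=1+|x|^2$ and $\psi=\nabla\ell_{t-s}$. The drift of $L_sV(X_s)$ is $L_s$ times the function
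\[
\A_rV+\psi\cdot a\nabla V+\int_{|\xi|\le r}(e^{\psi\cdot\xi}-1)\big(V(\cdot+\xi)-V\big)K(\cdot,d\xi),
\]
evaluated at $X_s$. This function is at most $CV$. So $e^{-Cs}L_sV(X_s)$ is a supermartingale. For the exit time $\tau_n$ from the ball of radius $n$ we get $\E_x[L_{\tau_n};\tau_n\le t]\le C/n^2$. The process $L$ stopped at $\tau_n$ is bounded. Letting $n\to\infty$ gives $\E_x[L_t]=L_0$.

(ii) The right hand side of \eqref{eqn:ode} is locally Lipschitz in $\ell$. By Gronwall's lemma the data $(1+\eps)(\ell_0,\kappa)$ have a solution bounded by $C_0+1$ when $\eps$ is small. Since the data $(0,0)$ have the solution $0$, the same holds for the data $(\pm\eps x_j,0)$, $j=1,\dots,d$. Now apply (i).
\end{proof}

\begin{prop}
\label{prop:complex}
Assume {\rm(A)}. Let $(\ell_0,\kappa)$ be complex data with $\kappa$ of class $C^1$. Let $(\bar\ell_0,\bar\kappa)$ be real data such that
\[
\re\ell_0\le\bar\ell_0\quad\text{and}\quad\re\kappa_t\le\bar\kappa_t\qquad\text{on }D,
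\]
and suppose that their ODE has a solution $\bar\ell$ on $[0,T]$. Let $C_0$ be a bound for $\|\ell_0\|$, $\|\kappa\|_1$, $\|\bar\kappa\|_1$ and $\sup_t\|\bar\ell_t\|$. Then \eqref{eqn:ode} has a solution $\ell$ on $[0,T]$ for the data $(\ell_0,\kappa)$, and $\E_x[e^{A_t}]=e^{\ell_t(x)}$ on $D$. Moreover, $\sup_t\|\ell_t\|$ is bounded by a constant which depends on the data only through $C_0$.
\end{prop}

\begin{proof}
\emph{Step 1: A holomorphic family.} Let $\bar A_t$ belong to the real data. We have
\[
|A_t|\le A^*_t:=C\|\ell_0\|(1+|X_t|)+C\int_0^t\|\kappa_{t-s}\|(1+|X_s|)ds.
\]
By Jensen's inequality and Lemma \ref{lem:real}\,(ii), there is $\eps_1>0$ with $\E_x[e^{\eps_1A^*_t}]\le e^{C(1+|x|)}$. Consider the rectangle
\[
\mathcal O=\{z\in\C:-\eps<\re z<1+\eps,\ |\operatorname{Im}z|<\eps\}.
\]
For $z\in\mathcal O$ we have $\re(zA_t)\le(\re z)^+\bar A_t+2\eps A^*_t$. If $\eps$ is small, H\"older's inequality and Lemma \ref{lem:real}\,(ii) give $p>1$ with
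\begin{align}
\label{eqn:bound}
\E_x\big[|e^{zA_t}|^p\big]\le e^{C(1+|x|)},\qquad z\in\mathcal O,\ t\le T,\ x\in D.
\end{align}
Here $\eps$, $p$ and $C$ depend on the data only through $C_0$. Define
\begin{align*}
G_x(t,z)&=\E_x\big[e^{zA_t}\big],\\
H_x(t,z)&=\E_x\Big[e^{zA_t}\Big(\Lambda_r(z\nabla\ell_0,X_t)+z\kappa_0(X_t)+z\int_0^t\kappa'_{t-s}(X_s)ds\Big)\Big].
\end{align*}
The process $X$ is stochastically continuous and has moments of all orders. By \eqref{eqn:bound}, both functions are therefore continuous on $[0,T]\times\mathcal O$ and holomorphic in $z$.

For small $|z|$ the variables $e^{zA_t}$ are bounded in $L^4$. Then the local martingale in It\^o's formula for $e^{zA}$ is a martingale, and
\[
G_x(t,z)=G_x(0,z)+\int_0^tH_x(s,z)ds.
\]
By analytic continuation this holds on $\mathcal O$. Thus $\partial_tG_x=H_x$.

\smallskip
\emph{Step 2: Small $z$.} For small $(s_1,s_2)\in\C^2$, the data
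\[
s_1\re(\ell_0,\kappa)+s_2\operatorname{Im}(\ell_0,\kappa)
\]
have a solution on $[0,T]$ which is holomorphic in $(s_1,s_2)$. The identity in Lemma \ref{lem:real}\,(i) holds for real $(s_1,s_2)$. It extends to a polydisc around $0$ which does not depend on $t$ and $x$. Take $(s_1,s_2)=(z,\ii z)$ and call the solution $\ell_t(z,\cdot)$. For small $|z|$ and all $x\in D$ we obtain
\begin{align}
\label{eqn:GH}
G_x(t,z)=e^{\ell_t(z,x)},\qquad H_x(t,z)=G_x(t,z)\big(\Lambda_r(\nabla\ell_t(z),x)+z\kappa_t(x)\big).
\end{align}

\smallskip
\emph{Step 3: The quotient $H/G$ has no poles.} Fix $t$, and let $Z\subset\mathcal O$ be the set of zeros of $\prod_iG_{x^i}(t,\cdot)$. It is discrete, because $G_{x^i}(t,0)=1$. The function
\[
\ell_t(z,x)=\sum_i\lambda_i(x)\log G_{x^i}(t,z)
\]
can be continued analytically along every path in $\mathcal O\setminus Z$ starting at $0$. Since $\Lambda_r$ is entire, \eqref{eqn:GH} holds for every branch and all $x\in D$.

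Write $\psi=\nabla\ell_t(z)$ for such a branch. For $\bar K$-a.e.\ $\xi$, assumption (A) provides $x\in D$ with $x+m\xi\in D$ for all $m$. By \eqref{eqn:bound} and \eqref{eqn:GH},
\[
\re\ell_t(z,x)+m\re\psi\cdot\xi=\log|G_{x+m\xi}(t,z)|\le C(1+|x+m\xi|).
\]
Letting $m\to\infty$ gives $\re\psi\cdot\xi\le C|\xi|$. We use the inequality $|e^y-1-y|\le\frac12|y|^2\max(1,e^{\re y})$ and the boundedness of the jumps to conclude that
\begin{align}
\label{eqn:quadratic}
|\Lambda_r(\psi,x^i)|\le C(1+|\psi|^2).
\end{align}

Let $z_0\in Z$. On a small slit disc around $z_0$, each $\log G_{x^i}(t,z)$ is the sum of a multiple of $\log(z-z_0)$ and a bounded function. Hence $|\psi|\le C\log(1/|z-z_0|)$ there. By \eqref{eqn:GH} and \eqref{eqn:quadratic}, the meromorphic function
\[
h_i(t,z)=H_{x^i}(t,z)/G_{x^i}(t,z)
\]
is $O(\log^2|z-z_0|)$ as $z\to z_0$. So $z_0$ is a removable singularity, and $h_i(t,\cdot)$ is holomorphic on $\mathcal O$.

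\smallskip
\emph{Step 4: There are no zeros.} The function $h_i$ is jointly continuous. Indeed, around any $(t_0,z_0)$ choose a circle on which $G_{x^i}(t_0,\cdot)$ does not vanish, and use Cauchy's formula for $t$ near $t_0$. From $\partial_tG_{x^i}=h_iG_{x^i}$ we now obtain
\[
G_{x^i}(t,z)=\exp\Big(z\ell_0(x^i)+\int_0^th_i(s,z)ds\Big)\neq0.
\]
Thus $\ell_t(z,\cdot)$ is holomorphic on all of $\mathcal O$. By \eqref{eqn:GH} it solves the ODE with data $z(\ell_0,\kappa)$. We take $z=1$.

Finally, $\ell_t(\cdot,x^i)$ vanishes at $0$, and by \eqref{eqn:bound} its real part is at most $C$ on $\mathcal O$. The Borel--Carath\'eodory inequality, transferred to $\mathcal O$ by a conformal map, bounds $|\ell_t(1,x^i)|$ in terms of $C$ and $\eps$.
\end{proof}

\subsection{Solution in the general case}

Let $P^r_t$ be the semigroup of $X$ killed at its first jump of size greater than $r\ge1$. The killed process solves the martingale problem for $\A_r-c_r$, where
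\[
c_r(x)=c(x)+K(x,\{|\xi|>r\}).
\]
So does $X^r$ killed at rate $c_r$. By Theorem \ref{thm:feller} the two processes have the same law, that is,
\[
P^r_tf(x)=\E_x\Big[f(X^r_t)\exp\Big(-\int_0^tc_r(X^r_s)ds\Big)\Big].
\]
On $\{X_t\in D\}$ the path of $X$ is bounded on $[0,t]$. Hence $P^r_tf\uparrow P_tf$ for $f\ge0$ as $r\to\infty$. We also note that
\begin{align}
\label{eqn:split}
\Lambda_r-c_r=\Lambda_1-c_1+J_r,\qquad J_r(u,x)=\int_{1<|\xi|\le r}e^{u\cdot\xi}K(x,d\xi).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:riccati}]
Let $q=\re u$ and $e_u(x)=e^{u\cdot x}$. In this proof $C$ does not depend on $r$.

\smallskip
\emph{Step 1: Uniform bounds for the real part.} Let $\bar\ell^r$ be the maximal solution of \eqref{eqn:ode} with data $(q\cdot x,-c_r)$, and let $t\le T$ lie in its interval of existence. By Lemma \ref{lem:real} we have $P^r_te_q=e^{\bar\ell^r_t}$ on $D$. Recall the affine bijections $m_s$ from the proof of Lemma \ref{lem:trunc}. For every real affine function $\ell$, Jensen's inequality gives
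\begin{align}
\label{eqn:jensen}
P^r_se^\ell(x)\ge P^1_se^\ell(x)\ge\exp\Big(\ell(m_s(x))-\int_0^sc_1(m_\theta(x))d\theta\Big),\qquad x\in D.
\end{align}
With $\ell(x)=q\cdot x$ and $s=t$, this bounds $\bar\ell^r_t$ from below on $D$ by an affine function which does not depend on $r$. The bound extends to $\hat D$, so $\bar\ell^r_t(x)\ge-C(1+|x|)$ there.

With $\ell=\bar\ell^r_t$ and $s=T-t$, the left hand side of \eqref{eqn:jensen} at $x^i$ equals $P^r_Te_q(x^i)\le P_Te_q(x^i)$. By \eqref{eqn:moment} we get $\bar\ell^r_t(m_{T-t}(x^i))\le C$.

The points $m_{T-t}(x^i)$ lie in $\hat D$, form an affine basis and depend continuously on $t\in[0,T]$. Hence $\|\bar\ell^r_t\|\le C$. In particular $\bar\ell^r$ exists on $[0,T]$.

\smallskip
\emph{Step 2: An integrable majorant.} As $r\to\infty$, the functions $\bar\ell^r_t$ increase on $D$ to an affine function $\bar\ell_t$ with $P_te_q=e^{\bar\ell_t}$. We integrate the ODE at $x^i$ and use \eqref{eqn:split}. This gives
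\begin{align}
\label{eqn:L1}
\int_0^TJ_r(\nabla\bar\ell^r_t,x^i)dt\le C.
\end{align}
By Fatou's lemma, $e^{\nabla\bar\ell_t\cdot\xi}$ is integrable over $[0,T]\times\{|\xi|>1\}$ with respect to $dt\otimes\bar K$. For almost every $\xi$ some $x^i+\xi$ lies in $D$. Therefore
\begin{align}
\label{eqn:dom}
\nabla\bar\ell^r_t\cdot\xi=\bar\ell^r_t(x^i+\xi)-\bar\ell^r_t(x^i)\le\bar\ell_t(x^i+\xi)+C\le\nabla\bar\ell_t\cdot\xi+C.
\end{align}

\smallskip
\emph{Step 3: Uniform bounds for complex $u$.} If $u$ is real, put $\ell^r=\bar\ell^r$ and go to Step 4. Otherwise Proposition \ref{prop:complex} gives a solution $\ell^r$ on $[0,T]$ for the data $(u\cdot x,-c_r)$, with $P^r_te_u=e^{\ell^r_t}$. Then $\re\ell^r_t\le\bar\ell^r_t$ on $D$. Evaluating this at $x+m\xi$ and letting $m\to\infty$, we obtain from (A) that
\begin{align}
\label{eqn:order}
\re\nabla\ell^r_t\cdot\xi\le\nabla\bar\ell^r_t\cdot\xi\qquad\text{for $\bar K$-a.e. }\xi.
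\end{align}
By \eqref{eqn:split}, $\ell^r$ and $\bar\ell^r$ also solve the ODE of the single process $X^1$, with the $C^1$ potentials
\[
\kappa_t=J_r(\nabla\ell^r_t,\cdot)-c_1,\qquad\bar\kappa_t=J_r(\nabla\bar\ell^r_t,\cdot)-c_1.
\]
By \eqref{eqn:order} we have $\re\kappa_t\le\bar\kappa_t$ on $D$. By \eqref{eqn:L1} and \eqref{eqn:order} we have $\|\kappa\|_1+\|\bar\kappa\|_1\le C$. We apply Proposition \ref{prop:complex} once more, now to $X^1$. It yields $\sup_t\|\ell^r_t\|\le C$, uniformly in $r$.

\smallskip
\emph{Step 4: Passage to the limit.} By \eqref{eqn:split}, \eqref{eqn:dom} and \eqref{eqn:order}, the derivatives $\partial_t\ell^r_t$ are dominated by one integrable function of $t$. So a subsequence of $\ell^r$ converges uniformly to some $\ell$. Write $\ell_t(x)=\phi(t)+\psi(t)\cdot x$. The same bounds give the asserted integrability. They also allow us to pass to the limit in the integrated ODE by dominated convergence, so that $(\phi,\psi)$ solves \eqref{eqn:riccati}. Since $P_te_q<\infty$, we have $P^r_te_u\to P_te_u$ on $D$. This proves \eqref{eqn:transform}.
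\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Let an admissible parameter set satisfy (A). For $u\in\U$, condition \eqref{eqn:moment} holds for every $T$. Theorem \ref{thm:riccati} therefore gives \eqref{eqn:transform} for all $t$. The function $\phi+\psi\cdot x$ is the continuous logarithm of the transform, so the solutions for different $T$ are consistent. The Feller property makes $t\mapsto p_t(x,\cdot)$ vaguely continuous, and the total mass is continuous by \eqref{eqn:transform} with $u=0$. Hence the process is affine. The semigroup determines $\A f(x)$ for all $f\in C_c^\infty$ and $x\in D$, and therefore it determines the parameter set.

Conversely, by Theorem \ref{thm:ct} an affine process solves the martingale problem of a parameter set, from every starting point. By Theorem \ref{thm:feller} this parameter set is admissible and the process is the associated Feller process. By Proposition \ref{prop:zeros} it satisfies (A).
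\end{proof}

\begin{rmk}
For $D=S_d^+$, assumption (A) is automatic. Thus \eqref{eqn:transform} holds for all complex symmetric $u$ with negative semidefinite real part, for every diffusion parameter and every admissible jump measure. Note also that Theorem \ref{thm:riccati} does not require $\re u$ to be an interior point of the set on which the exponential moments are finite.
\end{rmk}

\section{Application to quadratic BSDEs and utility maximization}
\label{sec:appl}

From now on $X$ is a conservative affine process on $D$, and $\gamma>0$. We write $X^c$ for its continuous martingale part and $\tilde\mu$ for its compensated jump measure. For $u\in\U$ let $\ell^u_t(x)=\phi(t,u)+\psi(t,u)\cdot x$ be given by Theorem \ref{thm:char}. A function $h$ on $D$ is called representable if there is a complex measure $\rho$ on $\U$ such that
\[
h(x)=\int_\U e^{u\cdot x}\rho(du)\quad\text{on }D,\qquad\int_\U\sup_{x\in D}|e^{u\cdot x}|\,|\rho|(du)<\infty.
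\]
For instance, every constant plus a function with integrable Fourier transform is representable.

\subsection{Explicit solutions of quadratic BSDEs}

Consider the BSDE
\begin{align}
\label{eqn:bsde}
Y_t=g(X_T)-\int_t^TZ_s\cdot dX^c_s-\int_t^T\!\!\int U_s(\xi)\tilde\mu(ds,d\xi)+\int_t^Tf(X_s,Z_s,U_s)ds
\end{align}
with generator
\[
f(x,z,U)=\frac\gamma2z\cdot a(x)z+\frac1\gamma\int\big(e^{\gamma U(\xi)}-1-\gamma U(\xi)\big)K(x,d\xi).
\]
We require $Y$ and $U$ to be bounded and the stochastic integrals to be locally square integrable martingales. Integrands are identified when their stochastic integrals agree. The exponential transformation used below is classical. What makes the solution explicit is the global solvability of \eqref{eqn:riccati} for complex $u$.

\begin{thm}
\label{thm:bsde}
Let $g$ be bounded and let $e^{\gamma g}$ be representable with measure $\rho$. Put $L^u_t=\exp(\ell^u_{T-t}(X_t))$ and $L_t=\int L^u_t\rho(du)$. Then \eqref{eqn:bsde} has the unique solution
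\begin{align*}
Y_t&=\frac1\gamma\log L_t,\qquad\qquad Z_t=\frac1{\gamma L_{t-}}\int L^u_{t-}\,\psi(T-t,u)\,\rho(du),\\
U_t(\xi)&=\frac1\gamma\log\Big(\frac1{L_{t-}}\int L^u_{t-}\,e^{\psi(T-t,u)\cdot\xi}\rho(du)\Big).
\end{align*}
The integral defining $Z$ converges in the Hilbert space of square integrable integrands for $X^c$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:char} and the Markov property, $L^u$ is the martingale with terminal value $e^{u\cdot X_T}$. Hence $L_t=\E[e^{\gamma g(X_T)}|\mathcal F_t]$, which is bounded and bounded away from $0$. With $\psi=\psi(T-t,u)$, It\^o's formula gives
\[
dL^u_t=L^u_{t-}\,\psi\cdot dX^c_t+\int L^u_{t-}\big(e^{\psi\cdot\xi}-1\big)\tilde\mu(dt,d\xi).
\]
By the It\^o isometry, both integrands have norm at most $\sup_{x\in D}|e^{u\cdot x}|$. They are therefore Bochner integrable with respect to $\rho$, and integration yields
\[
dL_t=L_{t-}\Big(\gamma Z_t\cdot dX^c_t+\int\big(e^{\gamma U_t(\xi)}-1\big)\tilde\mu(dt,d\xi)\Big).
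\]
It\^o's formula for $\gamma^{-1}\log L$ now gives \eqref{eqn:bsde}. Conversely, for any solution $e^{\gamma Y}$ is a bounded local martingale with terminal value $e^{\gamma g(X_T)}$. So it equals $L$, and this also determines $Z$ and $U$.
\end{proof}

\subsection{Exponential utility}

Let $\Sigma:D\to S_n^+$ be affine, let $\eta\in\R^n$, and let $Q$ be an $n$-dimensional Brownian motion independent of $X$. We consider $n$ assets with returns
\[
dN_t=\Sigma(X_t)\eta\,dt+\sqrt{\Sigma(X_t)}\,dQ_t.
\]
This includes the multivariate Barndorff-Nielsen--Shephard model of \cite{r14}, but $X$ may now be any conservative affine process. Let $O_t=\int_0^t\Sigma(X_s)ds$ be the realized covariance. For a bounded claim $h(X_T,O_T)$ the investor's value function is
\[
V^h(y)=\sup_\pi\E\Big[-\exp\Big(-\gamma\Big(y+\int_0^T\pi_s\cdot dN_s+h(X_T,O_T)\Big)\Big)\Big],
\]
where $\pi$ ranges over the bounded predictable processes. The indifference price $p$ is defined by $V^h(y-p)=V^0(y)$.

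The pair $\bar X=(X,O)$ solves the martingale problem of a parameter set on $D\times S_n^+$, from every starting point. Its jumps are of the form $(\xi,0)$, so (A) holds. By Theorems \ref{thm:feller} and \ref{thm:char} it is an affine process. In the next statement $\U$ and $\ell^u$ refer to $\bar X$, and $u_0=(0,-\frac12\eta\eta^\top)\in\U$.

\begin{prop}
If $e^{-\gamma h}$ is representable with measure $\rho$, then $\pi\equiv\eta/\gamma$ is optimal and
\begin{align*}
V^h(y)&=-e^{-\gamma y}\int\exp\big(\ell^{u+u_0}_T(\bar X_0)\big)\rho(du),\\
p&=-\frac1\gamma\log\int\exp\big(\ell^{u+u_0}_T(\bar X_0)-\ell^{u_0}_T(\bar X_0)\big)\rho(du).
\end{align*}
\end{prop}

\begin{proof}
Write $\Sigma_s=\Sigma(X_s)$ and let $\mathcal E$ be the stochastic exponential of the process $-\gamma\int\pi\cdot\sqrt\Sigma\,dQ$. Completing the square gives
\[
e^{-\gamma\int_0^T\pi\cdot dN}=\mathcal E_T\exp\Big(\frac12\int_0^T\big|\sqrt{\Sigma_s}(\gamma\pi_s-\eta)\big|^2ds-\frac12\eta\cdot O_T\eta\Big).
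\]
Given the path of $X$, the process $Q$ is a Brownian motion and the integrand of $\mathcal E$ is bounded. Hence $\E[\mathcal E_T|X]=1$. It follows that $\pi\equiv\eta/\gamma$ is optimal and that
\[
V^h(y)=-e^{-\gamma y}\,\E\big[e^{-\gamma h(\bar X_T)}e^{u_0\cdot\bar X_T}\big].
\]
We insert the representation of $e^{-\gamma h}$ and apply Theorem \ref{thm:char}. The formula for $p$ follows by comparison with $h=0$.
\end{proof}

\begin{rmk}
The proposition applies to the variance put $h=(k-(O_T)_{jj})^+$ with strike $k>0$. Indeed, $o\mapsto e^{-\gamma(k-o)^+}-1$ extends from $\R_+$ to a compactly supported Lipschitz function on $\R$, and such a function has an integrable Fourier transform.
\end{rmk}

\end{document}
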